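\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Instability of leapfrogging vortex rings]{Nonlinear instability of leapfrogging vortex rings in an ideal fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Incompressible Euler flow, vortex rings, leapfrogging, instability.}
\subjclass{76B47, 76E30}

\begin{document}

\begin{abstract}
We consider $N\ge2$ coaxial vortex rings of equal circulation and thickness $\eps$ in an ideal fluid, at mutual distances of order $|\log\eps|^{-1/2}$, which is the regime of Helmholtz's leapfrogging. We prove that this motion is unstable, whatever the shape of the cores. For each fixed small $\eps$, it is brought to an end by smooth non-negative perturbations of the vorticity which are arbitrarily small in energy and in $L^p$, $1<p\le\infty$, and are placed arbitrarily far from the rings. Two rings are forced to merge, to separate, or to lock at almost constant radii. For any $N$, two of the rings merge on the scale of the motion, unless a definite amount of circulation is exchanged. In particular, the known time-periodic leapfrogging solutions of the Euler equations are orbitally unstable. The mechanism is a friction exerted by dilute vorticity on unsteady groups of rings.
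\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

This paper concerns the long time behavior of $N$ thin coaxial vortex rings in an incompressible inviscid fluid, with axial symmetry and no swirl. The rings have unit circulation, main radius close to one, thickness $\eps\ll1$, and mutual distances of order $h=|\log\eps|^{-1/2}$. In a frame traveling with them, and in suitable units, their centers are expected to obey
\begin{equation}
\label{ode-intro}
\dot X_j=-\frac1{2\pi}\sum_{k\ne j}\frac{(X_j-X_k)^\perp}{|X_j-X_k|^2}-\frac{X_{j,2}}{4\pi}\begin{pmatrix}1\\0\end{pmatrix},\qquad j=1,\dots,N,
\end{equation}
where the first component is axial, the second is radial, and $(v_1,v_2)^\perp=(v_2,-v_1)$. For $N=2$ the difference $x=X_1-X_2$ conserves $\log|x|+x_2^2/8$, and all its orbits are periodic. The rings then pass through each other forever. This is the \emph{leapfrogging} predicted by Helmholtz \cite{H}.

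Its derivation from the Euler equations is recent. D\'avila, del Pino, Musso, and Wei \cite{DDMW} constructed special solutions following Eq.~\eqref{ode-intro} for finite times. Butt\`a, Cavallaro, and Marchioro \cite{BCM} treated arbitrary concentrated data, in the closely related scaling of \cite{MN} where the rings are nearer to each other. They obtained convergence for short times, and for several overtakings when the radius is large. Donati, Hientzsch, Lacave, and Miot \cite{DHLM} proved short time convergence for arbitrary data in the scaling of Eq.~\eqref{ode-intro}. Finally, Garc\'ia, Hassainia, and Hmidi \cite{GHH} constructed pairs of vortex patches which leapfrog periodically for all times.

In experiments, however, leapfrogging survives only a few passages; see \cite{YM} and the discussion in \cite{BCM,DHLM}. It is then natural to ask whether it is a stable motion of an ideal fluid. For a single ring the situation is understood: the bulk of the vorticity keeps its radius and speed for all times, although it may shed a filament \cite{GJZ}. For several rings, to our knowledge, neither stability nor instability of the motion of the cores was known.

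We prove here that leapfrogging is unstable. Fix $\eps$ small and \emph{any} concentrated initial datum. For every small $\delta$ we find a smooth cloud of vorticity of amplitude $\delta$, with the same sign as the rings and far ahead of them, which changes their motion qualitatively. For two rings, one of the following happens: the distance drops to any prescribed fraction of its initial value, or it grows by any prescribed factor, or the radii stop oscillating for as many periods as we like. Eq.~\eqref{ode-intro} allows none of these events. The last two can occur only if one ring has taken circulation from the other. The perturbation is not small in $L^1$; this and the other limits of the result are stated in Remark \ref{rem:limits}.

The mechanism is a friction. A steady ring returns each fluid particle that it overtakes to its original radius. An unsteady group of rings does not, and leaves some particles slightly further from the axis. If these particles carry vorticity, they take impulse from the rings but almost no energy. The rings can lose impulse at fixed energy only by approaching each other or by becoming unequal. This effect is akin to Chandrasekhar's dynamical friction \cite{Ch} and to the drift of a vortex on a background vorticity gradient \cite{SD}. The permanent displacement of particles by unsteady rings is well known from studies of fluid transport \cite{SLF}.

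The difficulty is that the friction needs a time of order $1/\delta$, with $\delta\to0$ at fixed $\eps$. On such times nothing is known about the supports of the rings, and Eq.~\eqref{ode-intro} does not predict where the rings are. The main points of the proof are the following.

\noindent($i$) The perturbation is chosen by a fixed point argument. We put vorticity only on particles which, in the flow generated by this very choice, receive impulse from the rings. This is done in Section \ref{sec:3}.

\noindent($ii$) The cores stay concentrated, with bounds independent of time, as long as the distances and the circulations stay in a fixed range. This follows from the conservation of energy and impulse, in the spirit of \cite{T,BeCM,BCM,DHLM,GJZ}, and is the subject of Section \ref{sec:4}.

\noindent($iii$) We do not locate the filaments shed by the rings, nor the perturbation. Instead we show in Section \ref{sec:5} that their effect on \emph{most} of the relevant particles is negligible, by averaging over trajectories with the invariant measure, as in \cite{CDL}.

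The theorems are proved in Section \ref{sec:6} and applied to the time-periodic solutions in Section \ref{sec:7}.

\section{Notation and main results}
\label{sec:2}

Let $\Pi=\{x=(z,r):r>0\}$, $\rmd x=\rmd z\,\rmd r$, $e_1=(1,0)$, $e_2=(0,1)$, and let $\Sigma(x|\rho)$ be the disk of center $x$ and radius $\rho$. In two-point kernels we write $y=(z',r')$ and $D=|x-y|$. An azimuthal vorticity $f$ generates the stream function $\psi_f=\int G(\cdot,y)f(y)\,\rmd y$ and the velocity $u_f=\int H(\cdot,y)f(y)\,\rmd y$, where
\[
G(x,y)=\frac{\sqrt{rr'}}{2\pi}F\Big(\frac{D^2}{rr'}\Big),\quad F(\lambda)=\int_0^\pi\frac{\cos\vartheta\,\rmd\vartheta}{\sqrt{\lambda+2-2\cos\vartheta}},\quad H=\frac{(\nabla_xG)^\perp}r .
\]
Throughout,
\[
L=|\log\eps|,\qquad h=L^{-1/2},\qquad V=\frac1{4\pi},\qquad K(x)=-\frac{x^\perp}{2\pi|x|^2}.
\]
As in \cite{DHLM}, $t$ denotes the physical time multiplied by $L$, so that the rings travel at speed close to $V$ and a passage lasts a time of order one. The Euler equations read
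\begin{equation}
\label{euler}
\partial_t\Omega+h^2\,\nabla\cdot(u_\Omega\,\Omega)=0 .
\end{equation}
Bounded data with compact support in $\Pi$ have a unique global solution \cite{UY,D}. Its flow $\Phi_t$, generated by $h^2u_\Omega$, preserves the measure $r\,\rmd x$, and $\Omega/r$ is constant along it. The quantities
\[
\mc E[\Omega]=\frac12\int\psi_\Omega\,\Omega\,\rmd x,\qquad \int r^2\,\Omega\,\rmd x,
\]
proportional to the energy and the impulse, are conserved. We shall use the inequality of Feng and \v Sver\'ak \cite{FS} and its consequence for $\psi_f=\int_0^r\rho\,(u_f\cdot e_1)(z,\rho)\,\rmd\rho$:
\begin{equation}
\label{FS}
\|u_f\|_\infty\le C\|r^2f\|_1^{1/4}\|f\|_1^{1/4}\|f/r\|_\infty^{1/2},\qquad |\psi_f|\le\tfrac12r^2\|u_f\|_\infty .
\end{equation}

Fix $N\ge2$ and $M\ge1$. We call $\omega_0=\sum_{j=1}^N\omega_{0,j}$ \emph{admissible} if, for some points $p_j$,
\begin{equation}
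\label{adm}
\begin{gathered}
0\le\omega_{0,j}\le M\eps^{-2},\qquad\int\omega_{0,j}\,\rmd x=1,\qquad\supp\omega_{0,j}\subset\Sigma(p_j|M\eps),\\
|p_j-e_2|\le Mh,\qquad|p_j-p_k|\ge h/M\ \ (j\ne k),\qquad\int r^2\omega_0\,\rmd x=N .
\end{gathered}
\end{equation}
The last condition only fixes the unit of length. A \emph{perturbation of size $\delta$} is a function $w_0\in C_c^\infty(\Pi)$ with
\begin{equation}
\label{pert}
0\le w_0\le\delta r,\qquad\int w_0\,\rmd x\le L,\qquad\supp w_0\subset\{z\ge1/\delta,\ |r-1|\le1/2\}.
\end{equation}
As $\delta\to0$ at fixed $\eps$, it tends to zero in $L^p$ for all $1<p\le\infty$. By Eq.~\eqref{FS}, so do its velocity field, uniformly, and its energy.

The solution with datum $\omega_0+w_0$ splits as $\Omega=\omega+w$, the two parts being transported from $\omega_0$ and $w_0$. We say that it \emph{consists of $N$ rings on $[0,T_*]$}, with constant $C$, if there are $C^1$ curves $\zeta^j(t)=(z_j(t),r_j(t))$ with $|\zeta^j(0)-p_j|\le M\eps$, such that the disks $\Sigma(\zeta^j(t)|h^2)$ are disjoint and
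\[
\Gamma_j(t):=\int_{\Sigma(\zeta^j(t)|h^2)}\omega(x,t)\,\rmd x\quad\text{satisfy}\quad|\Gamma_j-1|\le Ch,\quad\sum_j\Gamma_j\ge N-Ch^2
\]
for all $t\in[0,T_*]$.

\begin{theorem}
\label{thm:1}
Let $N=2$, $M\ge1$, and $0<\eta\le1/(4M)$. There are $C,\eps_0>0$ with the following property. For any $\eps<\eps_0$, any admissible $\omega_0$, and any $0<\delta\le L^{-4}$, there exist a perturbation of size $\delta$ and a time $T_*\le CL/\delta$ such that the solution consists of two rings on $[0,T_*]$, with constant $C$, and one of the following holds.
\begin{itemize}
\item[(1)] \emph{Merging:} $|\zeta^1(T_*)-\zeta^2(T_*)|=\eta h$.
\item[(2)] \emph{Separation:} $|\zeta^1(T_*)-\zeta^2(T_*)|=h/\eta$.
\item[(3)] \emph{Locking:} $T_*\ge1/\eta$, and both $r_1$ and $r_2$ have oscillation at most $\eta h$ on $[T_*-1/\eta,T_*]$.
\end{itemize}
\end{theorem}

The next theorem covers any number of rings. It shows that merging can be avoided only by an exchange of circulation.

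\begin{theorem}
\label{thm:2}
Let $N\ge2$, $M\ge1$, and $0<\eta\le1/(4M)$. There are $C,\eps_0>0$ with the following property. For any $\eps<\eps_0$, any admissible $\omega_0$, and any $0<\delta\le L^{-4}$, there exist a perturbation of size $\delta$ and a time $T_*\le CL/\delta$ such that the solution consists of $N$ rings on $[0,T_*]$, with constant $C$, and
\[
\min_{j\ne k}|\zeta^j(T_*)-\zeta^k(T_*)|=\eta h\qquad\text{or}\qquad\max_j|\Gamma_j(T_*)-1|\ge h/2 .
\]
\end{theorem}

An exchange of order $h$ matters in this scaling, since it adds a term of order one to Eq.~\eqref{ode-intro}; see Eq.~\eqref{ode} below.

\begin{remark}
\label{rem:limits}
The perturbation is long and dilute. Its circulation and impulse are bounded as $\delta\to0$ but are not small, and we claim no smallness for its derivatives. Merging is meant on the scale $h$ of the motion, not on the scale $\eps$ of the cores. We cannot exclude the exchange of circulation, and we do not describe the flow after $T_*$. The scaling of \cite{BCM,MN}, which corresponds here to distances of order $h^2$, is not covered.
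\end{remark}

The properties of the kernels that we need are collected in the next lemma, proved in Appendix \ref{app:a}.

\begin{lemma}
\label{lem:ker}
The following hold with absolute constants.

\noindent{\rm(a)} $0<2\pi G\le\sqrt{rr'}\,\big(\log_+(\sqrt{rr'}/D)+C\big)$ for all $x,y\in\Pi$.

\noindent{\rm(b)} If $r\in[\frac12,2]$, then $G\le C(1+\log_+D^{-1})$, $|H|\le C\min\{D^{-1},(1+r')^2D^{-3}\}$, and
\begin{equation}
\label{Hexp}
H(x,y)=K(x-y)+\frac{\log_+D^{-1}}{4\pi r}\,e_1+O(1).
\end{equation}

\noindent{\rm(c)} If $r,r'\in[\frac12,2]$, then $G\le CD^{-3}$, $|\nabla G|\le CD^{-1}(1+D)^{-2}$, and $|\nabla^2G|\le CD^{-2}$, the derivatives being in both variables. If also $D\le1$, then $G\ge c>0$ and
\[
2\pi G=\sqrt{rr'}\log D^{-1}+O(1),\qquad\nabla_yG=\frac{r\,(x-y)}{2\pi D^2}+O\big(\log(2/D)\big).
\]
\end{lemma}

From now on we fix $N$, $M$, $\eta\le1/(4M)$, and a further parameter $\Lambda\ge1$. The constants $C_0,c_0$ depend only on $N,M$; the constants $C_\eta$ also on $\eta$; and $C,c$, as well as those implied by $O(\cdot)$, also on $\Lambda$. We always assume $\delta\le L^{-4}$ and $\eps$ small, depending on all the parameters but not on $\omega_0$ or $\delta$. The symbol $o(1)$ refers to $\eps\to0$ and is uniform in time, in $\omega_0$, and in $\delta$.

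\section{Choice of the perturbation}
\label{sec:3}

Let $c_1\in(0,1)$ and $B\ge1$ be two constants, to be fixed in Sections \ref{sec:5} and \ref{sec:6}. Set
\[
T=\frac{BL}\delta,\qquad s=h\log^2L,\qquad\gamma=c_1h^3,\qquad\gamma'=h^{13/4},
\]
and consider the rectangles
\[
\mc Q=[\tfrac14VT,VT]\times[1-3s,1+3s],\qquad\mc Q'=[\tfrac14VT+s,VT-s]\times[1-2s,1+2s].
\]
Let $\mc C$ be the set of continuous functions $\theta:\mc Q\to[0,1]$, extended by zero. For $\theta\in\mc C$ we solve Eq.~\eqref{euler} with $w_0=\delta r\theta$ and define
\begin{equation}
\label{g}
g_\theta(a,t)=-h^2\int_0^t\partial_z\psi_\omega(\Phi_\tau(a),\tau)\,\rmd\tau .
\end{equation}
This is the part of the variation of $r^2/2$ along the trajectory of $a$ which is caused by the vorticity of the rings.

\begin{proposition}
\label{prop:fix}
There is $\theta\in\mc C\cap C_c^\infty(\Pi)$ such that $g=g_\theta$ has the following properties.
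\begin{itemize}
\item[(1)] If $\theta(a)>0$, then $g(a,T)\ge\gamma/2$ and $\min_{[0,T]}g(a,\cdot)\ge-3\gamma'$.
\item[(2)] If $\Sigma(a|s/2)\subset\mc Q'$, $g(a,T)\ge3\gamma$, and $\min_{[0,T]}g(a,\cdot)\ge-\gamma'/2$, then $\theta(a)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Here $\eps$ and $\delta$ are fixed. By Eq.~\eqref{FS} and the conservation laws, the velocity is bounded uniformly in $\theta\in\mc C$. Hence, for $t\le T$, the vorticities are uniformly bounded and supported in a fixed bounded set. The fields $u_\Omega$ and $u_\omega$ are then uniformly log-Lipschitz, and the flows are uniformly H\"older continuous. It follows that the family $\{g_\theta\}$ is equicontinuous on $\mc Q\times[0,T]$. Moreover $\theta\mapsto g_\theta$ is continuous for the uniform norms. Indeed, if $\theta_n\to\theta$, any limit point of the flows is the flow of a solution with datum $\omega_0+\delta r\theta$, and this solution is unique.

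Choose $\varrho<s/2$ so that $|g_\theta(a,t)-g_\theta(a',t)|\le\gamma'/2$ whenever $|a-a'|\le\varrho$, for all $\theta\in\mc C$ and $t\le T$. Let $\jmath\ge0$ be a mollifier supported in $\Sigma(0|\varrho)$, let $\phi(\lambda)=\min\{1,\lambda_+\}$, and define
\[
\Theta(\theta)=\jmath*\Big[\mathbf 1_{\mc Q'}\;\phi\Big(\frac{g_\theta(\cdot,T)}\gamma-1\Big)\,\phi\Big(2+\frac{\min_{t\le T}g_\theta(\cdot,t)}{\gamma'}\Big)\Big].
\]
The map $\Theta:\mc C\to\mc C$ is continuous with relatively compact range, so it has a fixed point by Schauder's theorem. The fixed point is smooth and supported in the interior of $\mc Q$. The bracket vanishes unless $g(\cdot,T)>\gamma$ and $\min g>-2\gamma'$. It equals one at the points of $\mc Q'$ where $g(\cdot,T)\ge2\gamma$ and $\min g\ge-\gamma'$. Since $\gamma'\le\gamma$, properties (1) and (2) follow from the choice of $\varrho$.
\end{proof}

We fix this $\theta$. Since $\int w_0\le C_0Bh^{-1}\log^2L\le L$, the function $w_0$ is a perturbation of size $\delta$. We introduce
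\[
\mc F[f]=\mc E[f]-\frac L{8\pi}\int r^2f\,\rmd x,\qquad\mc A(t)=\frac L{8\pi}\int r^2\big(w(x,t)-w_0(x)\big)\,\rmd x .
\]

\begin{lemma}
\label{lem:A}
For $t\in[0,T]$ we have $\|u_w(t)\|_\infty\le1$ and
\begin{gather}
\label{A}
\mc A(t)=\frac L{4\pi}\int w_0(a)\,g(a,t)\,\rmd a\ge-1,\\
\label{bal}
\int r^2\omega(x,t)\,\rmd x=N-8\pi h^2\mc A(t),\qquad\mc F[\omega(t)]\ge\mc F[\omega_0]+\mc A(t)-1 .
\end{gather}
\end{lemma}

\begin{proof}
The measure $w(t)\,\rmd x$ is the image of $w_0\,\rmd x$ under $\Phi_t$. Along a trajectory, $r^2/2$ has derivative $-h^2\partial_z(\psi_\omega+\psi_w)$. Since $\partial_zG$ is antisymmetric, $\int w\,\partial_z\psi_w=0$, and the identity in Eq.~\eqref{A} follows. By Proposition \ref{prop:fix}(1),
\[
\mc A\ge-C_0L\gamma'Bh^{-1}\log^2L=-C_0Bh^{1/4}\log^2L\ge-1 .
\]
The first part of Eq.~\eqref{bal} is the conservation of impulse. Next, $\int r^2\Omega\le C_0L$, so Eq.~\eqref{FS} gives $\|u_w\|_\infty\le C_0(L\delta)^{1/2}\le1$ and
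\[
0\le\mc E[\Omega]-\mc E[\omega]\le\int\psi_w\,\Omega\,\rmd x\le C_0L^{3/2}\delta^{1/2}\le1 .
\]
The conservation of $\mc E[\Omega]$ gives the second part.
\end{proof}

\section{Concentration estimates}
\label{sec:4}

In this section the constants do not depend on $c_1$ or $B$.

\subsection{Energy estimates}

Let $\kappa(x,y)=\min\{L,\log_+D^{-1}\}$. For $f\ge0$ with $\int f=\beta$ we set
\[
\mc D[f]=\iint(L-\kappa)\,f(x)f(y)\,\rmd x\,\rmd y+L\int(r-\beta)^2f\,\rmd x .
\]

\begin{lemma}
\label{lem:en}
Let $0\le f\le2M\eps^{-2}r$ have mass $\beta\le3/2$ and $\int r^2f<\infty$. Then
\begin{equation}
\label{en1}
\mc E[f]\le\frac1{4\pi}\iint r\,\kappa\,f(x)f(y)\,\rmd x\,\rmd y+C_0\int(1+r^2)f\,\rmd x .
\end{equation}
If also $\beta\ge1/2$, then $\mc F[f]\le L\beta^3/(8\pi)+C_0-c_0\mc D[f]$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:ker}(a) and $\log_+(\sqrt{rr'}/D)\le\kappa+\log_+(\eps/D)+\log_+\sqrt{rr'}$. In the term containing $\kappa$ we bound $\sqrt{rr'}$ by $(r+r')/2$ and use the symmetry. The pointwise bound on $f$ gives $\int\sqrt{r'}\log_+(\eps/D)f(y)\,\rmd y\le C_0(1+r)^{3/2}$. This proves Eq.~\eqref{en1}. Now
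\[
r\kappa-\frac{Lr^2}{2\beta}=\frac{L\beta}2-\frac L{2\beta}(r-\beta)^2-r(L-\kappa),
\]
and therefore
\[
\mc F[f]\le\frac{L\beta^3}{8\pi}-\frac1{4\pi}\iint\Big[\frac L{2\beta}(r-\beta)^2+r(L-\kappa)\Big]f(x)f(y)\,\rmd x\,\rmd y+C_0\int(1+r^2)f\,\rmd x .
\]
For $r\le1/4$ we have $(r-\beta)^2\ge1/16$. Hence the bracket is at least $c_0[L(r-\beta)^2+L-\kappa]$ for all $r>0$. Since $1+r^2\le C_0+2(r-\beta)^2$, the last integral is absorbed, up to a constant.
\end{proof}

By Eq.~\eqref{adm} and Lemma \ref{lem:ker}(c),
\[
\mc F[\omega_{0,j}]\ge\frac L{8\pi}\big(2p_{j,2}-p_{j,2}^2\big)-C_0\ge\frac L{8\pi}-C_0,
\]
and the mutual energy of two rings is at least $\frac1{2\pi}\log h^{-1}-C_0$. Thus
\begin{equation}
\label{F0}
\mc F[\omega_0]\ge\frac{NL}{8\pi}+\frac{N(N-1)}{4\pi}\log\frac1h-C_0 .
\end{equation}

\subsection{Mass concentration}

Let $\sigma=\eta h/10$. Let $0\le\chi\le1$ be smooth, equal to one on $\Sigma(0|2\sigma)$ and to zero outside $\Sigma(0|3\sigma)$, with $|\nabla^i\chi|\le C_0\sigma^{-i}$ for $i=1,2$. Put $\varphi(x)=x\chi(x)$, with Jacobian matrix $\nabla\varphi$. We define $\zeta^j(t)$ as the solution to
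\begin{equation}
\label{cen}
\int\nabla\varphi(x-\zeta^j)\,\big(h^2u_\Omega-\dot\zeta^j\big)\,\omega\,\rmd x=0
\end{equation}
starting from the barycenter of $\omega_{0,j}$. Then $\int\varphi(x-\zeta^j)\,\omega\,\rmd x=0$ at all times. We set
\[
b_j=\int\chi(x-\zeta^j)\,\omega\,\rmd x,\quad\nu_j=\frac1h\Big(b_j-\frac1N\sum_kb_k\Big),\quad Z=\frac1N\sum_k\zeta^k,\quad X_j=\frac{\zeta^j-Z}h,
\]
and $|\nu|=\max_j|\nu_j|$. We denote by $m(t)$ the mass of $\omega(t)$ outside $\bigcup_j\Sigma(\zeta^j|\sigma)$.

Let $T_0\in(0,T]$ be the largest time up to which
\begin{gather}
\label{range}
\eta\le|X_j-X_k|\le1/\eta\quad(j\ne k),\qquad|\nu|\le\Lambda,\\
\label{boot}
m\le h^{3/2},\qquad|r_j-1|\le h^{1/2}.
\end{gather}
These inequalities are strict at $t=0$. As long as they hold, $b_j=1+h\nu_j+O(m)$ and $\int\nabla\varphi(x-\zeta^j)\,\omega\,\rmd x=b_j\,\mathrm{Id}+O(m)$. Hence Eq.~\eqref{cen} is a regular differential equation, and the curves $\zeta^j$ are $C^1$.

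\begin{proposition}
\label{prop:conc}
For $t\in[0,T_0]$,
\begin{gather}
\label{E}
\mc A+\frac1{2\pi}\sum_{j<k}\log|X_j-X_k|\le C_0(1+|\nu|^2),\qquad m\le C_\eta h^2(1+|\nu|^2),\\
\label{conc}
\int_{\Pi\setminus\bigcup_j\Sigma(\zeta^j|Ch^3)}\omega\,\rmd x\le Ch^2,\qquad|r_j-1|\le Ch,\qquad|Z_2-1|\le Ch^2,\\
\label{self}
\iint_{\Sigma(\zeta^j|\sigma)\times\Pi}\log_+D^{-1}\,\omega(x)\omega(y)\,\rmd x\,\rmd y=Lb_j^2+O(\log L).
\end{gather}
In particular, the solution consists of $N$ rings on $[0,T_0]$, with $\Gamma_j=1+h\nu_j+O(h^2)$. If $T_0<T$, one of the inequalities in Eq.~\eqref{range} is an equality at $T_0$.
\end{proposition}

\begin{proof}
Let $f_j$ be the restriction of $\omega$ to the set of points whose nearest center is $\zeta^j$. This set contains $\Sigma(\zeta^j|5\sigma)$. The masses $\beta_j=\int f_j$ satisfy $\sum\beta_j=N$ and $|\beta_j-1-h\nu_j|\le C_0m$. Hence, by Eq.~\eqref{boot},
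\[
L\sum_j\beta_j^3\le NL+C_0(1+|\nu|^2).
\]

We estimate the mutual energy $\iint Gf_jf_k$ for $j\ne k$. Call \emph{core} the part of $f_j$ in $\Sigma(\zeta^j|\sigma)$, and \emph{tail} the rest. By Lemma \ref{lem:ker}(c) and Eq.~\eqref{boot}, the two cores contribute at most $\frac1{2\pi}\log|\zeta^j-\zeta^k|^{-1}+C_0$. The core of one part is at distance at least $4\sigma$ from the tail of the other, so by Lemma \ref{lem:ker}(b) these pairs contribute $O(m\log L)$. Let $\tilde\omega$ be the sum of all the tails. By Eqs.~\eqref{A} and \eqref{bal}, $\int r^2\omega\le N+1$, whence $\int r\tilde\omega\le C_0m^{1/2}$. Eq.~\eqref{en1} then gives $\mc E[\tilde\omega]\le C_0Lm^{3/2}+C_0\le C_0$, with a new constant.

Adding these bounds to those of Lemma \ref{lem:en} for the $f_j$, and comparing with Eqs.~\eqref{bal} and \eqref{F0}, we get
\[
\mc A+c_0\sum_j\mc D[f_j]+\frac1{2\pi}\sum_{j<k}\log|X_j-X_k|\le C_0(1+|\nu|^2).
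\]
This gives the first part of Eq.~\eqref{E}. With $\mc A\ge-1$ and Eq.~\eqref{range}, it also gives
\begin{equation}
\label{Dbound}
|\mc A|+\sum_j\mc D[f_j]\le C_\eta(1+|\nu|^2).
\end{equation}

By averaging, there is a point $q_j$ with $\int(L-\kappa(q_j,y))f_j(y)\,\rmd y\le2\mc D[f_j]$. Outside $\Sigma(q_j|\sqrt\eps)$ we have $L-\kappa(q_j,\cdot)\ge L/2$, so the mass of $f_j$ there is at most $4h^2\mc D[f_j]$. This small disk must meet $\Sigma(\zeta^j|\sigma)$, hence it lies where $\chi(\cdot-\zeta^j)=1$. The identity $\int\varphi(x-\zeta^j)\,\omega\,\rmd x=0$ now gives $|q_j-\zeta^j|\le Ch^3$. The bound on $m$ and the first part of Eq.~\eqref{conc} follow.

By Eq.~\eqref{Dbound}, $\int(r-1)^2\omega\le Ch^2$, and therefore $|r_j-1|\le Ch$. By Eq.~\eqref{bal}, $\int(r^2-1)\,\omega=O(h^2)$, so that $\int(r-1)\,\omega=O(h^2)$. By the Cauchy--Schwarz inequality, the complement of the disks $\Sigma(\zeta^j|Ch^3)$ contributes $O(h^2)$ to the last integral. Since each disk has mass $1+O(h)$, we obtain $\sum_j(r_j-1)=O(h^2)$.

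In Eq.~\eqref{self}, the points $y$ belonging to $f_k$, $k\ne j$, contribute $O(\log L)$. For the others we write $\log_+D^{-1}=L-(L-\kappa)+\log_+(\eps/D)$. The first term gives $Lb_j^2+O(1)$, the second $O(\mc D[f_j])$, and the third $O(1)$.

Finally, the inequalities in Eq.~\eqref{boot} are strict on $[0,T_0]$, by what we have proved. The last statement follows by continuity.
\end{proof}

\subsection{Motion of the centers}

\begin{proposition}
\label{prop:ode}
On $[0,T_0]$ we have $|\dot\nu_j|\le C_\eta(1+|\nu|^2)$ and
\begin{equation}
\label{ode}
\dot\zeta^j=Ve_1+h\mc V_j+O(h^2\log L),\qquad\mc V_j:=\sum_{k\ne j}K(X_j-X_k)+V(\nu_j-X_{j,2})\,e_1 .
\end{equation}
As $\sum_j\mc V_j=0$, it follows that $\dot Z=Ve_1+O(h^2\log L)$ and $\dot X_j=\mc V_j+O(h\log L)$.
\end{proposition}

\begin{proof}
We insert $u_\Omega=u_\omega+u_w$ and Eq.~\eqref{Hexp} in Eq.~\eqref{cen}. By antisymmetry, the term with $K$ equals
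\[
\frac{h^2}2\iint\big[\nabla\varphi(x-\zeta^j)-\nabla\varphi(y-\zeta^j)\big]K(x-y)\,\omega(x)\omega(y)\,\rmd x\,\rmd y .
\]
The kernel is bounded by $C/h$, and it vanishes when $x$ and $y$ are in the same core. By Eq.~\eqref{conc}, this term is $h^2\sum_{k\ne j}b_jb_kK(\zeta^j-\zeta^k)+O(h^3)$.

For $r\le2$ we have $\int\log_+D^{-1}\,\omega(y)\,\rmd y\le C_0L$. By Eqs.~\eqref{conc} and \eqref{self}, the logarithmic term is then $Vb_j^2r_j^{-1}e_1+O(h^2\log L)$. The remainder in Eq.~\eqref{Hexp} and $u_w$ contribute $O(h^2)$. Hence
\[
\dot\zeta^j=h\sum_{k\ne j}b_kK(X_j-X_k)+V\frac{b_j}{r_j}\,e_1+O(h^2\log L).
\]
Since $b_j=1+h\nu_j+O(h^2)$ and $r_j=1+hX_{j,2}+O(h^2)$, Eq.~\eqref{ode} follows. In particular $|\dot\zeta^j|\le1$.

Similarly, $\dot b_j=\int\nabla\chi(x-\zeta^j)\cdot(h^2u_\Omega-\dot\zeta^j)\,\omega\,\rmd x$, and $\nabla\chi(\cdot-\zeta^j)$ is supported in a region of mass at most $m$. After symmetrization, the term with $K$ is at most $C_0h^2\sigma^{-2}m$. The other terms are at most $C_0\sigma^{-1}m$. Thus $|\dot b_j|\le C_\eta m/h$, and we conclude by Eq.~\eqref{E}.
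\end{proof}

\section{Displacement of the fluid particles}
\label{sec:5}

In this section we assume that the rings neither leave the range \eqref{range} nor lock:
\begin{equation}
\label{hyp}
\begin{gathered}
T_0=T,\text{ and on every subinterval of }[0,T]\text{ of length }1/\eta\\
\text{some }r_j\text{ has oscillation larger than }\eta h .
\end{gathered}
\end{equation}
We show that many particles then satisfy the conditions of Proposition \ref{prop:fix}(2).

\subsection{Selection of the particles}

The displacement of a particle overtaken at height $Z_2+h\xi$ will turn out to be proportional to $\partial_tU(\xi,t)$, where
\[
U(\xi,t)=\sum_j|\xi-X_{j,2}(t)|,\qquad|\xi|\le1/\eta .
\]
Note that $|X_j|\le1/\eta$ and $|U|+|\partial_tU|\le C$.

\begin{lemma}
\label{lem:U}
There is $c_1\in(0,1)$, depending only on $N,M,\eta,\Lambda$, such that the sets
\[
E_t=\big\{\xi:\ |\xi|\le1/\eta,\ \min_j|\xi-X_{j,2}(t)|\ge c_1,\ \partial_tU(\xi,t)\ge c_1\big\}
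\]
satisfy $\int_{T/3}^{2T/3}|E_t|\,\rmd t\ge c_1T$.
\end{lemma}

\begin{proof}
Let $\xi_1(t)\le\dots\le\xi_N(t)$ be the numbers $X_{j,2}(t)$ in increasing order. On an interval $I$ of length $1/\eta$, by Eqs.~\eqref{hyp} and \eqref{conc}, the range of some $X_{j,2}$ has length at least $\eta/2$. This range is covered by those of the $\xi_i$. Hence there are $i$ and $t,t'\in I$ with $\xi_i(t')-\xi_i(t)\ge\eta/(2N)$. Between these two heights, $U(\cdot,t)-U(\cdot,t')$ has slope at least $2$. Therefore
\[
\int_I\!\int|\partial_tU|\,\rmd\xi\,\rmd t\ge\int|U(\xi,t)-U(\xi,t')|\,\rmd\xi\ge\frac{\eta^2}{8N^2}.
\]
We sum over disjoint intervals. Since $U$ is bounded and $T\ge L^5$, we get
\[
\int_{T/3}^{2T/3}\!\!\int(\partial_tU)_+\,\rmd\xi\,\rmd t\ge cT .
\]
The points with $\xi\notin E_t$ contribute at most $Cc_1T$. As $\partial_tU\le C$, the claim follows for $c_1$ small.
\end{proof}

This fixes $c_1$. By Fubini's theorem there are times $t_n\in[T/3,2T/3]$, forming an arithmetic progression of step $h$, with $\sum_n|E_{t_n}|\ge c_1T/h$. We define
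\[
Q_n=Z(t_n)+h\big([-V/4,V/4]\times E_{t_n}\big).
\]
By Proposition \ref{prop:ode}, these sets are at mutual distance at least $Vh/3$, and
\begin{equation}
\label{meas}
\int_{Q_n}r\,\rmd x\le Ch^2,\qquad\sum_n\int_{Q_n}r\,\rmd x\ge chT .
\end{equation}

We replace the rings by point sources, setting
\[
\psi^*(x,t)=\sum_j(1+h\nu_j)\,G(x,\zeta^j),\qquad u^*=\frac{(\nabla\psi^*)^\perp}r,\qquad u^e=u_\omega-u^* .
\]
For $a\in Q_n$, let $Y(t)$ be the trajectory with $Y(t_n)=a$. Let $I_{n,a}$ be the largest interval in $[0,T]$ containing $t_n$ on which
\begin{equation}
\label{stop}
h^2\Big|\int_{t_n}^t|u^e(Y(\tau),\tau)|\,\rmd\tau\Big|\le h^{7/2},\qquad h^2\Big|\int_{t_n}^t|u_w(Y(\tau),\tau)|\,\rmd\tau\Big|\le\frac s2 .
\end{equation}
We call the pair $(n,a)$ \emph{good} if $I_{n,a}=[0,T]$, and we write $\Delta(t)=h+|t-t_n|$.

\begin{lemma}
\label{lem:kin}
For $t\in I_{n,a}$ and all $j$,
\begin{equation}
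\label{kin}
|Y(t)-a|\le Ch^2\log L+\min\{s/2,\,h^2|t-t_n|\},\qquad c\Delta\le|Y(t)-\zeta^j(t)|\le C\Delta .
\end{equation}
For each $t$, the map $(n,a)\mapsto Y(t)$ is injective on the pairs such that $t\in I_{n,a}$.
\end{lemma}

\begin{proof}
The vector $v=a-\zeta^j(t_n)-V(t-t_n)e_1$ has second component of modulus at least $c_1h$, and first component $-V(t-t_n)+O(h)$. Hence $2c_2\Delta\le|v|\le C\Delta$ for some constant $c_2>0$.

Starting from $t_n$, and as long as $|Y-a|\le s$ and $|Y-\zeta^j|\ge c_2\Delta$ for all $j$, Lemma \ref{lem:ker}(c) gives $|u^*(Y,t)|\le C\Delta^{-1}(1+\Delta)^{-2}$. The time integral of this bound is $O(\log L)$. With Eq.~\eqref{stop} and $\|u_w\|_\infty\le1$, this gives the first part of Eq.~\eqref{kin}, and in particular $|Y-a|<s$. Since $\dot\zeta^j=Ve_1+O(h)$, we also get
\begin{equation}
\label{straight}
Y(t)-\zeta^j(t)=a-\zeta^j(t_n)-V(t-t_n)e_1+O(h\Delta\log L).
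\end{equation}
Thus the two conditions hold strictly, and by continuity they hold on all of $I_{n,a}$.

Suppose that $(n,a)$ and $(n',a')$, with $n\ne n'$, give the same trajectory, and that their intervals intersect. Then $|a-a'|\le2s$, so $|t_n-t_{n'}|\le1$. The two intervals have a common point between $t_n$ and $t_{n'}$. Eq.~\eqref{kin} at this point gives $|a-a'|\le Ch^2\log L$, which contradicts the separation of $Q_n$ and $Q_{n'}$.
\end{proof}

\begin{lemma}
\label{lem:good}
With respect to the measure $r\,\rmd a$ on $\bigcup_nQ_n$, the good pairs have measure at least $chT$.
\end{lemma}

\begin{proof}
Let $S_t$ be the set of the positions $Y(t)$ of the pairs with $t\in I_{n,a}$. By injectivity and the invariance of $r\,\rmd x$, for any $f\ge0$,
\begin{equation}
\label{avg}
\sum_n\int_{Q_n}r\,\rmd a\int_{I_{n,a}}f(Y(t),t)\,\rmd t=\int_0^T\!\rmd t\int_{S_t}f(x,t)\,r\,\rmd x .
\end{equation}
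By Eq.~\eqref{kin}, $S_t$ lies in $\{|r-1|\le2s\}$, at distance at least $ch$ from the centers. Each of its points is within $s$ of the corresponding set $Q_n$. Hence, by Eq.~\eqref{meas}, the area of $S_t\cap\{|z-z'|\le\lambda\}$ is at most $Ch\lambda$, for all $z'$ and all $\lambda\ge s$.

We claim that
\begin{equation}
\label{J}
\sup_{y\in\Pi}\int_{S_t}|H(x,y)|\,r\,\rmd x\le Ch\log L .
\end{equation}
We use Lemma \ref{lem:ker}(b). The part $|z-z'|\le s$ has area at most $Chs$, so the integral of $D^{-1}$ over it is at most $C\sqrt{hs}=Ch\log L$. Each dyadic range of $|z-z'|$ between $s$ and $1$ contributes at most $Ch$, and there are $O(\log L)$ such ranges. For $|z-z'|\ge1$ we have $D\ge c(1+r'+|z-z'|)$, so $|H|\le C(1+r')^2(1+r'+|z-z'|)^{-3}$, and this part contributes at most $Ch$. The claim is proved.

By Proposition \ref{prop:conc}, the measure $\omega\,\rmd y-\sum_j(1+h\nu_j)\delta_{\zeta^j}$ is the sum of two parts. The first has total variation $O(h^2)$, and is estimated by Eq.~\eqref{J}. The second comes from moving the mass in each $\Sigma(\zeta^j|Ch^3)$ to the center. By Lemma \ref{lem:ker}(c), it generates on $S_t$ a field bounded by $Ch^3\sum_j|x-\zeta^j|^{-2}$. Altogether,
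\[
\int_{S_t}|u^e|\,r\,\rmd x\le Ch^3\log L .
\]

Next, Proposition \ref{prop:fix}(1) and Eqs.~\eqref{A} and \eqref{Dbound} give $\frac\gamma2\int w_0\le4\pi h^2\mc A(T)\le Ch^2$. Hence $\int w=\int w_0\le C/h$, and Eq.~\eqref{J} yields
\[
\int_{S_t}|u_w|\,r\,\rmd x\le C\log L .
\]

If $(n,a)$ is not good, one of the inequalities in Eq.~\eqref{stop} is an equality at an endpoint of $I_{n,a}$. By Chebyshev's inequality and Eq.~\eqref{avg}, these pairs have measure at most
\[
Ch^2T\Big(\frac{h^3\log L}{h^{7/2}}+\frac{\log L}s\Big)=ChT\Big(h^{1/2}\log L+\frac1{\log L}\Big)=o(1)\,hT .
\]
We conclude by Eq.~\eqref{meas}.
\end{proof}

\subsection{The impulse received by a particle}

\begin{proposition}
\label{prop:gain}
If $(n,a)$ is good and $a_0=Y(0)$, then $g(a_0,T)\ge3\gamma$ and $\theta(a_0)=1$.
\end{proposition}

\begin{proof}
Let $\mc L=\partial_t+V\partial_z$. Since $u^*\cdot\nabla\psi^*=0$, along the trajectory we have
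\[
-V\partial_z\psi^*=\frac{\rmd}{\rmd t}\psi^*(Y(t),t)-\mc L\psi^*-h^2(u^e+u_w)\cdot\nabla\psi^* .
\]
By Eq.~\eqref{kin}, $|\nabla\psi^*|\le C\Delta^{-1}(1+\Delta)^{-2}$. By Eq.~\eqref{stop} and $\|u_w\|_\infty\le1$, the last term then has time integral $O(h^2\log L)$. Also, $\psi^*(Y(0),0)\le CT^{-3}$. Again by Eq.~\eqref{stop}, replacing $\psi_\omega$ with $\psi^*$ in Eq.~\eqref{g} produces an error $O(h^{7/2})$. Therefore, uniformly in $t\in[0,T]$,
\begin{equation}
\label{gid}
Vg(a_0,t)=h^2\psi^*(Y(t),t)-h^2\int_0^t\mc L\psi^*(Y(\tau),\tau)\,\rmd\tau+O(h^{7/2}).
\end{equation}

The kernel $G$ is invariant under axial translations, so
\[
\mc L\psi^*=h\sum_j\dot\nu_j\,G(Y,\zeta^j)+\sum_j(1+h\nu_j)\,(\dot\zeta^j-Ve_1)\cdot\nabla_yG(Y,\zeta^j).
\]
Any two centers can be joined by a path of length $O(h)$ which stays at distance at least $c\Delta$ from $Y$. Since $\sum\dot\nu_j=0$ and $\sum\mc V_j=0$, Lemma \ref{lem:ker}(c) and Proposition \ref{prop:ode} give
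\begin{equation}
\label{L}
\begin{gathered}
\mc L\psi^*=W+O\big(h^2\log L\;\Delta^{-1}(1+\Delta)^{-2}\big),\\
W:=h\sum_j\mc V_j\cdot\nabla_yG(Y,\zeta^j)=O(h^2\Delta^{-2}).
\end{gathered}
\end{equation}
The error term has time integral $O(h^2\log^2L)$.

To integrate $W$, write $a=Z(t_n)+h\hat a$ and $t=t_n+h\tau$, and fix a large number $A$. The region $|\tau|>A$ contributes $O(h/A)$. For $|\tau|\le A$ we have $\mc V_j(t)=\mc V_j(t_n)+o(1)$, because $X_j$ and $\nu_j$ are Lipschitz. Moreover, by Eq.~\eqref{straight} and Lemma \ref{lem:ker}(c),
\[
h\nabla_yG(Y,\zeta^j)=\frac{v_j}{2\pi|v_j|^2}+o(1),\qquad v_j=\hat a-X_j(t_n)-V\tau e_1 .
\]
An elementary integration gives
\[
\int_{-A}^A\frac{v_j}{|v_j|^2}\,\rmd\tau=\frac\pi V\sgn\big(\hat a_2-X_{j,2}(t_n)\big)\,e_2+O(1/A).
\]
We let $\eps\to0$ and then $A\to\infty$, recalling that $\dot X_{j,2}=\mc V_{j,2}+o(1)$. For every $t\ge t_n+1$ we obtain
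\[
\int_0^t\mc L\psi^*\,\rmd\tau=\frac h{2V}\sum_j\sgn(\hat a_2-X_{j,2})\,\dot X_{j,2}\Big|_{t_n}+o(h)=-\frac h{2V}\,\partial_tU(\hat a_2,t_n)+o(h).
\]

We now use Eq.~\eqref{gid}, where $\psi^*\ge0$, in three ranges of time.
\begin{itemize}
\item For $t\ge t_n+1$, since $\hat a_2\in E_{t_n}$, we get $g(a_0,t)\ge8\pi^2c_1h^3-o(h^3)\ge3\gamma$.
\item For $|t-t_n|\le1$, Eq.~\eqref{straight} gives $|Y-\zeta^j|\le1$, so $\psi^*\ge c$. The integral in Eq.~\eqref{gid} is $O(h)$ by Eq.~\eqref{L}. Hence $g(a_0,t)>0$.
\item For $t\le t_n-1$, this integral is $O(h^2\log L)$, and $g(a_0,t)\ge-Ch^{7/2}\ge-\gamma'/2$.
\end{itemize}
Finally, $|a_0-a|\le s$, $|a\cdot e_2-1|\le Ch$, and $a\cdot e_1=Vt_n(1+o(1))$. Hence $\Sigma(a_0|s/2)\subset\mc Q'$, and Proposition \ref{prop:fix}(2) gives $\theta(a_0)=1$.
\end{proof}

\section{Conclusion of the proofs}
\label{sec:6}

\begin{proposition}
\label{prop:end}
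There is $B$, depending only on $N,M,\eta,\Lambda$, such that for $\eps$ small one of the following holds at some time $T_*\le T_0$.
\begin{itemize}
\item[(1)] One of the inequalities in Eq.~\eqref{range} is an equality at $T_*$.
\item[(2)] $T_*\ge1/\eta$, and every $r_j$ has oscillation at most $\eta h$ on $[T_*-1/\eta,T_*]$.
\end{itemize}
\end{proposition}

\begin{proof}
If neither holds, then Eq.~\eqref{hyp} holds, by the last statement of Proposition \ref{prop:conc}. By Lemmas \ref{lem:kin} and \ref{lem:good}, the initial positions of the good pairs form a set of measure at least $chT$ with respect to $r\,\rmd x$. On this set $w_0=\delta r$ and $g(\cdot,T)\ge3\gamma$, by Proposition \ref{prop:gain}. Elsewhere $w_0\,g(\cdot,T)\ge0$, by Proposition \ref{prop:fix}(1). Thus Eq.~\eqref{A} gives
\[
\mc A(T)\ge cL\,\delta\,h^3\,hT=cB .
\]
On the other hand, $\mc A(T)\le C$ by Eq.~\eqref{Dbound}. Neither $c$ nor $C$ depends on $B$, so this is impossible for $B$ large.
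\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Propositions \ref{prop:conc} and \ref{prop:end}, it suffices to choose $\Lambda=\Lambda(M,\eta)$ so that $|\nu|<\Lambda$ on $[0,T_0]$. Here $\nu_2=-\nu_1$. Let $d=X_{1,1}-X_{2,1}$, so that $|d|\le1/\eta$. By Proposition \ref{prop:ode}, there is $C_1=C_1(M,\eta)$, independent of $\Lambda$, such that for $\eps$ small
\[
|\dot d-2V\nu_1|\le C_1,\qquad|\dot\nu_1|\le C_1(1+\nu_1^2).
\]
Let $\nu_*=\max\{1,C_1/V\}$ and $\Lambda>\nu_*$. Suppose that $|\nu_1|$ reaches $\Lambda$. Since $\nu_1(0)=0$, there is an interval on which $|\nu_1|\ge\nu_*$ and goes from $\nu_*$ to $\Lambda$. On this interval $\dot d$ has a constant sign, and
\[
|\dot d|\ge V|\nu_1|\ge\frac V{2C_1}\frac{|\dot\nu_1|}{|\nu_1|}.
\]
Integrating, $2/\eta\ge\frac V{2C_1}\log(\Lambda/\nu_*)$. This is false for $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
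Denote by $\eta_1$ the parameter in the statement. We apply Proposition \ref{prop:end} with $\Lambda=2$ and with $\eta<\eta_1$ to be chosen. Suppose that
\begin{equation}
\label{last}
\min_{j\ne k}|X_j-X_k|>\eta_1\quad\text{and}\quad|\nu|<1\qquad\text{on }[0,T_*].
\end{equation}
Then Eq.~\eqref{E} bounds all the distances from above. By Eq.~\eqref{ode}, $|X_j|+|\dot X_j|\le C_2$ on $[0,T_*]$, where $C_2$ depends on $N,M,\eta_1$ but not on $\eta$. For $\eta$ small this excludes case (1). So case (2) holds, and each $X_{j,2}$ has oscillation at most $2\eta$ on $I=[T_*-1/\eta,T_*]$.

Write $X\wedge X'=X_1X_2'-X_2X_1'$ for the wedge product of planar vectors. Since $X\wedge K(X)=1/(2\pi)$ and $|\nu|<1$,
\[
\sum_jX_j\wedge\mc V_j=VN(N-1)+V\sum_j\big(X_{j,2}^2-\nu_jX_{j,2}\big)\ge V .
\]
Hence $\sum_j\int_IX_j\wedge\dot X_j\,\rmd t\ge V/(2\eta)$. On the other hand, write $X_{j,2}=X_{j,2}(T_*)+\tilde X_j$, with $|\tilde X_j|\le2\eta$ on $I$. Integrating by parts,
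\[
\int_IX_j\wedge\dot X_j\,\rmd t=\big[X_{j,1}\big(\tilde X_j-X_{j,2}(T_*)\big)\big]_{\partial I}-2\int_I\tilde X_j\dot X_{j,1}\,\rmd t ,
\]
and this is bounded in terms of $C_2$ alone. For $\eta$ small we have a contradiction.

Thus Eq.~\eqref{last} fails, and we redefine $T_*$ as the first time at which it does. At this time either the least distance is $\eta_1h$, or $|\nu|=1$. In the latter case $\max_j|\Gamma_j-1|\ge h-Ch^2\ge h/2$, by Proposition \ref{prop:conc}.
\end{proof}

\section{An example: time-periodic leapfrogging}
\label{sec:7}

Garc\'ia, Hassainia, and Hmidi \cite[Theorem 1.1]{GHH} construct, for small $\eps$ and for a set of orbits of asymptotically full measure, solutions which are periodic in time up to an axial translation. The ratio $\Omega/r$ equals $\eps^{-2}$ on two patches and vanishes elsewhere. The patches have equal circulation and diameter $O(\eps)$, and their distance stays comparable to $h$. After normalizing the circulation and the unit of length, such a solution is admissible at every time up to an axial translation, with $M$ independent of $\eps$. The following corollary therefore applies to it.

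\begin{corollary}
Given $N$ and $M$, let $\eps$ be small. Let $\Omega_*$ be a global solution which is admissible at $t=0$ and, up to an axial translation, at all times. For every $0<\delta\le L^{-4}$ there are a perturbation $w_0$ of size $\delta$ and a time $T_*$ such that the solution with datum $\Omega_*(0)+w_0$ satisfies
\[
\inf_{t,\lambda}\big\|\Omega(\cdot,T_*)-\Omega_*(\cdot-\lambda e_1,t)\big\|_{L^p(\Pi)}\ge h/4\qquad\forall\,p\in[1,\infty].
\]
In particular, $\Omega_*$ is orbitally unstable in $L^p$ for $1<p\le\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:2} with $\eta=1/(4M)$, and let $f$ be an axial translate of an admissible datum. It suffices to find a set of area at most one on which the masses of $\Omega(T_*)$ and $f$ differ by at least $h/4$. On the sets considered below, $w$ has mass $O(\delta)$.

If $|\zeta^j-\zeta^k|=\eta h$, the set $\Sigma(\zeta^j|h^2)\cup\Sigma(\zeta^k|h^2)$ meets at most one core of $f$. It carries mass at most $1$ for $f$, and at least $2-Ch$ for $\Omega$.

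Suppose instead that $|\Gamma_j-1|\ge h/2$. If $\Sigma(\zeta^j|h^2)$ meets no core of $f$, we take this disk. Otherwise $\Sigma(\zeta^j|2h^2)$ contains one core of $f$ and meets no other. It then carries mass $1$ for $f$, and $\Gamma_j+O(h^2)$ for $\Omega$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:ker}}
\label{app:a}

We use the following properties of $F$; see \cite[Section 2]{FS}. The function $F$ is positive and smooth. For $\lambda\le4$,
\[
F(\lambda)=-\tfrac12\log\lambda+O(1),\qquad F'(\lambda)=-\tfrac1{2\lambda}+O(1+|\log\lambda|).
\]
For all $\lambda>0$, $F(\lambda)\le C\lambda^{-3/2}$ and $|F^{(i)}(\lambda)|\le C\lambda^{-i}(1+\lambda)^{-3/2}$, $i=1,2$.

These give (a), and the statements on $G$ itself in (b) and (c). For (b), note that $D\ge r'/2$ when $r'\ge4$. With $\lambda=D^2/(rr')$,
\begin{equation}
\label{gradG}
2\pi\nabla_xG=\frac{2F'(\lambda)}{\sqrt{rr'}}\,(x-y)+\sqrt{\frac{r'}r}\,\Big(\frac{F(\lambda)}2-\lambda F'(\lambda)\Big)e_2 .
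\end{equation}
For $r\in[\frac12,2]$, the first term is bounded by $C\min\{D^{-1},r'^2D^{-4}\}$. The second is bounded by $C\min\{r'D^{-1},r'^2D^{-3}\}$. Distinguishing $r'\le4$ from $r'\ge4$, we obtain the bound on $H$. By the symmetry of $G$, this also gives the bound on $\nabla G$ in (c).

For $D\le1/4$, inserting the expansions of $F$ and $F'$ in Eq.~\eqref{gradG} and using $\sqrt{r'/r}=1+O(D)$, we find
\[
\nabla_xG=-\frac{r\,(x-y)}{2\pi D^2}+\frac{\log D^{-1}}{4\pi}\,e_2+O(1).
\]
This gives Eq.~\eqref{Hexp} and, by symmetry, the expansion of $\nabla_yG$. For $D\ge1/4$ all the terms in these two formulas are bounded.

Finally, for $r,r'\in[\frac12,2]$ we have $|\nabla\lambda|\le C(D+D^2)$ and $|\nabla^2\lambda|\le C(1+D^2)$. Hence
\[
|\nabla^2G|\le C\big(F+(1+D^2)|F'|+(D+D^2)^2|F''|\big)\le CD^{-2}.
\]
\qed

\begin{thebibliography}{99}

\bibitem{BeCM} D. Benedetto, E. Caglioti, C. Marchioro, On the motion of a vortex ring with a sharply concentrated vorticity, Math. Methods Appl. Sci. 23 (2000), 147--168.

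\bibitem{BCM} P. Butt\`a, G. Cavallaro, C. Marchioro, Leapfrogging vortex rings as scaling limit of Euler equations, SIAM J. Math. Anal. 57 (2025); arXiv:2310.00732.

\bibitem{Ch} S. Chandrasekhar, Dynamical friction. I, Astrophys. J. 97 (1943), 255--262.

\bibitem{CDL} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{D} R. Danchin, Axisymmetric incompressible flows with bounded vorticity, Russian Math. Surveys 62 (2007), 475--496.

\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso, J. Wei, Leapfrogging vortex rings for the three-dimensional incompressible Euler equations, Comm. Pure Appl. Math. 77 (2024), 3843--3957.

\bibitem{DHLM} M. Donati, L. E. Hientzsch, C. Lacave, E. Miot, On the dynamics of leapfrogging vortex rings, arXiv:2503.21604.

\bibitem{FS} H. Feng, V. \v Sver\'ak, On the Cauchy problem for axi-symmetric vortex rings, Arch. Ration. Mech. Anal. 215 (2015), 89--123.

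\bibitem{GHH} C. Garc\'ia, Z. Hassainia, T. Hmidi, Time-periodic leapfrogging vortex rings in the 3D Euler equations, arXiv:2603.21644.

\bibitem{GJZ} D. Guo, I.-J. Jeong, L. Zhao, Global dynamics of a single vortex ring, arXiv:2602.20131.

\bibitem{H} H. Helmholtz, \"Uber Integrale der hydrodynamischen Gleichungen, welche den Wirbelbewegungen entsprechen, J. Reine Angew. Math. 55 (1858), 25--55.

\bibitem{MN} C. Marchioro, P. Negrini, On a dynamical system related to fluid mechanics, NoDEA Nonlinear Differential Equations Appl. 6 (1999), 473--499.

\bibitem{SD} D. A. Schecter, D. H. E. Dubin, Vortex motion driven by a background vorticity gradient, Phys. Rev. Lett. 83 (1999), 2191--2194.

\bibitem{SLF} K. Shariff, A. Leonard, J. H. Ferziger, Dynamical systems analysis of fluid transport in time-periodic vortex ring flows, Phys. Fluids 18 (2006), 047104.

\bibitem{T} B. Turkington, On the evolution of a concentrated vortex in an ideal fluid, Arch. Rational Mech. Anal. 97 (1987), 75--87.

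\bibitem{UY} M. R. Ukhovskii, V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968), 52--61.

\bibitem{YM} H. Yamada, T. Matsui, Preliminary study of mutual slip-through of a pair of vortices, Phys. Fluids 21 (1978), 292--294.

\end{thebibliography}

\end{document}
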